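\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ad}{a^\dagger}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\tM}{\widetilde M}
\newcommand{\tG}{\widetilde G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\title{The Exact Rate in the Adiabatic Theorem without a Gap:\\
Atoms in a quantized radiation field at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the adiabatic error for the ground state of a slowly rotated $n$-level atom, linearly coupled to a massless Bose field. In three dimensions it is $c\sqrt{\log\tau}/\tau+O(1/\tau)$, where $c$ is given by a static susceptibility and by the initial and final angular velocities. This holds for the spin-boson model at every coupling at which it has a ground state, which answers a question of Avron and Elgart. It also holds for the subcritical Dicke model, for all weakly coupled atoms with a simple lowest level, and, at any coupling, for almost every atom. Exceptions do occur: at the critical coupling of the Dicke model the error is of order $1/\sqrt{\log\tau}$.
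\end{abstract}

\section{Introduction}

This paper concerns the rate at which an atom coupled to a massless field approaches the adiabatic limit. Soft photons close the gap above the ground state, so the usual error bound $O(1/\tau)$, for a change that takes a time $\tau$, is not available. Avron and Elgart \cite[Theorem IV.1]{AE1} found a substitute for the Dicke model. If the atom is rotated uniformly about the $x$ axis, and the coupling is below a critical value, the error is $O(\sqrt{\log\tau}/\tau)$ in three dimensions and $O(1/\tau)$ in higher dimensions. Their proof rests on the explicit form of the ground state.

Three questions remain. Is the logarithm really present, and with what coefficient? Do the rate and the time scale carry over to the spin-boson model, as asked in \cite{AE1}? Do they carry over to every atom that has a ground state?

The Dicke and spin-boson Hamiltonians are
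\begin{align}
H_D&=m\,\sigma_-\sigma_++H_f+\sigma_+\ad(\phi)+\sigma_-a(\phi),\label{dicke}\\
H_{SB}&=m\,\sigma_-\sigma_++H_f+\sigma_x\big(\ad(\phi)+a(\phi)\big).\label{sb}
\end{align}
Here $m>0$, $\sigma_-\sigma_+=(1-\sigma_z)/2$ projects on the excited level, and $H_f=\int\omega\,\ad(k)a(k)\,dk$ with $\omega=|k|$. In three dimensions two numbers matter:
\begin{equation}
\lambda=\lim_{k\to0}\omega^{1/2}|\phi(k)|,\qquad \Lambda=\int\frac{|\phi|^2}{\omega}\,dk .
\end{equation}
A dilation of $k$ gives the normalization of \cite{AE1}, with $\phi(k)=\alpha^2f(\alpha k)$. Then $\lambda=\alpha^{3/2}|K|$, and $\Lambda=\alpha^2\mathcal E$ is the Lamb shift of that paper, whose hypothesis is $m>\Lambda$.

The general adiabatic theorems without a gap \cite{AE2,T1,Sch} give a rate only if one supplies information on the spectrum near the eigenvalue. For atoms in a radiation field the quantitative problem is left open in \cite{AE2}. Rates are known for heavy particles in the Nelson model \cite{T2}, for a coupling that commutes with the atomic Hamiltonian \cite{JMS}, and in the one-excitation sector of the Wigner--Weisskopf model \cite{JM}. The closest work is that of von Keler and Teufel \cite{KT} on a field with moving classical sources, where a displacement diagonalizes the Hamiltonian. They obtain an upper bound with a logarithmic correction, and they distinguish radiation from a velocity dependent dressing. The same two effects appear below, in models that cannot be diagonalized.

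Our results are as follows. Call an atom \emph{stable} if its ground state energy has a bounded second difference under perturbations of the atomic Hamiltonian.

First, for a stable atom in three dimensions and any smooth rotation, we find the evolved state up to $O(1/\tau)$, and with it the exact leading term of the error (Theorem \ref{main}). Second, almost every atom is stable at any given coupling, and every atom with a simple lowest level is stable at weak coupling (Proposition \ref{generic}). Third, the spin-boson model is stable whenever it has a ground state (Theorem \ref{thsb}). For a uniform rotation about the $x$ axis, the error at scaled time $s>0$ is asymptotic to
\begin{equation}
\frac{\sqrt{8\pi}\,\lambda}{m-\Lambda}\,\frac{\sqrt{\log\tau}}{\tau}\quad\text{(Dicke)},\qquad
\frac{2\sqrt{8\pi}\,\lambda}{m_*}\,\frac{\sqrt{\log\tau}}{\tau}\quad\text{(spin-boson)},
\end{equation}
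where $m_*>0$ and $m-4\Lambda\le m_*\le m$. Finally, the third question has a negative answer. At $m=\Lambda$ the Dicke model still has a simple ground state, but the error is asymptotic to $s/\sqrt{4\pi\lambda^2\log\tau}$ (Theorem \ref{thd}). Above three dimensions there is no such exception: every simple ground state has error $O(1/\tau)$, at any coupling (Theorem \ref{upper}).

Like \cite{AE1}, we treat only families obtained by rotating the atom. We do not classify the unstable atoms, and we do not decide whether the three dimensional Dicke model with $m<\Lambda$ is stable.

\section{The Adiabatic Theorem in the Rotating Frame}

This section defines the error and gives the estimate by which we control it. The estimate is a vector form of the commutator method of \cite{AE1}, with a resolvent as regularizer, as in \cite{T1}.

Let $H\ge0$ be self-adjoint and let $P$ project on its kernel. Put $Q=1-P$ and $R_z=(H+z)^{-1}$ for $z>0$. Let $V(s)$, $s\in[0,1]$, be a norm $C^2$ family of unitaries that preserve $D(H)$, with $V(0)=1$. Set $H(s)=V(s)HV(s)^*$ and $P(s)=V(s)PV(s)^*$. The physical evolution and Kato's evolution \cite{Kato} solve
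\[
i\dot U_\tau=\tau H(s)U_\tau,\qquad \dot U_A=[\dot P(s),P(s)]U_A,\qquad U_\tau(0)=U_A(0)=1 .
\]
For a unit vector $\Psi\in\ker H$ and $\tau\ge2$, the \emph{adiabatic error} is
\[
\Delta_\tau(s)=\|(U_\tau(s)-U_A(s))\Psi\| .
\]

Let $A=-iV^*\dot V$ be the angular velocity. We assume that $PA(s)P$ is a scalar $\av{A(s)}$ times $P$, as it will be in all our applications. Put $B=A-\av A$, and let $\cU(s,r)$ be the propagator of $\tau H+B(s)$. Then
\[
U_A(s)\Psi=e^{-i\int_0^s\av A}V(s)\Psi,\qquad U_\tau(s)=e^{-i\int_0^s\av A}V(s)\,\cU(s,0).
\]
Thus $\Delta_\tau(s)=\|\psi(s)-\Psi\|$, where $\psi(s)=\cU(s,0)\Psi$.

Let $x(r)$ be a $C^1$ vector function with values in $D(H)$ and with $Hx$ continuous. Writing $\cD=\tau H+B(r)-i\partial_r$, we have
\begin{equation}\label{duh}
x(s)-\cU(s,r_0)x(r_0)=i\int_{r_0}^s\cU(s,r)\,\cD x(r)\,dr .
\end{equation}
We measure source terms by the seminorm
\[
[v]=\sup_{0\le r_0\le s\le1}\Big\|\int_{r_0}^s\cU(s,r)v(r)\,dr\Big\| .
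\]
Since $\tau Hx=\cD x-Bx+i\dot x$, Eq.~\eqref{duh} gives
\begin{equation}\label{basic}
[v]\le\int\|v\|\,dr,\qquad [Hx]\le\frac C\tau\Big(\sup\|x\|+\int\|\dot x\|\,dr\Big).
\end{equation}
This also holds for an $x$ given on a subinterval and extended by zero.

\begin{theorem}\label{abstract}
Let $u(r)=R_{1/\tau}B(r)\Psi$ and $\Gamma=\sup_r(\|u\|+\|\dot u\|)$. Then $\Delta_\tau(s)\le C\Gamma/\tau$, and
\begin{equation}\label{phase}
\av{\Psi,\psi(s)}=1+\frac i\tau\int_0^s\av{B\Psi,R_{1/\tau}B\Psi}\,dr+O(\Gamma^2/\tau^2).
\end{equation}
\end{theorem}

\noindent\emph{Remark.} The integral increases with $\tau$. So if $\Gamma^2=o(\tau)$, then $\liminf\tau\Delta_\tau(s)>0$, unless $B\Psi=0$ on $[0,s]$, in which case the error is zero.

\begin{proof}
By \eqref{duh}, $\Delta_\tau(s)\le[B\Psi]$. Since $B\Psi=Hu+u/\tau$, the bound follows from \eqref{basic}. The equation of motion gives
\[
\partial_r\av{\Psi,\psi}=-i\av{B\Psi,\psi}
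=\tau^{-1}\big(\partial_r\av{u,\psi}-\av{\dot u,\psi}+i\av{Bu,\psi}-i\av{u,\psi}\big).
\]
Integrate, and replace $\psi$ by $\Psi$ on the right at a cost $O(\Gamma^2/\tau^2)$. Only the third term survives, since $u$ and $\dot u$ are orthogonal to $\Psi$.
\end{proof}

\section{An Adiabatic Theorem for Stable Atoms}

Here we prove upper bounds, in any dimension $d$ and with no smoothness assumption on the coupling. They are also the input for the exact asymptotics of the next section.

\subsection{The Model}

The Hilbert space is $\mathbb C^n\otimes\mathcal F$, with $\mathcal F$ the symmetric Fock space over $L^2(\mathbb R^d)$. We write $|0\rangle$ for the vacuum and $N$ for the photon number. The Hamiltonian is
\begin{equation}\label{model}
H=H_{\rm at}+H_f+\int\big(G(k)\ad(k)+G(k)^*a(k)\big)\,dk,\qquad \int\|G\|^2(1+\omega^{-1})\,dk<\infty,
\end{equation}
where $H_{\rm at}=H_{\rm at}^*$ and $G(k)$ are $n\times n$ matrices. It is self-adjoint on $D(H_f)$. We add a constant so that $\inf\spec H=0$. A \emph{rotation} is any $C^2$ path $V(s)$ of unitary $n\times n$ matrices with $V(0)=1$.

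We collect some standard facts; see \cite{DG1,Ge}. The norm $\|x\|_1=\|(H+1)^{1/2}x\|$ is equivalent to $\|(H_f+1)^{1/2}x\|$, so matrices are bounded in it, and
\begin{equation}\label{abound}
\|\ad(\eta)x\|\le C\|(1+\omega^{-1/2})\eta\|\,\|x\|_1 .
\end{equation}
Write $\av{G,\eta}$ for the matrix $\int G(k)^*\eta(k)\,dk$. If $x\in D(H^2)$ and $(\omega+\omega^{-1/2})\eta\in L^2$, then $\ad(\eta)x\in D(H)$ and
\begin{equation}\label{comm}
H\ad(\eta)x=\ad(\eta)Hx+\ad(\omega\eta)x+\av{G,\eta}x .
\end{equation}
For $\Psi\in\ker H$, $v\in D(H)$ and almost every $k$, the pull-through formulas read
\begin{equation}\label{pull}
a(k)\Psi=-R_\omega G(k)\Psi,\qquad a(k)R_zv=R_{z+\omega}\big(a(k)v-G(k)R_zv\big).
\end{equation}

\subsection{Stability}

For a Hermitian matrix $M$ let $E(M)=\inf\spec(H+M)$. This function is concave and Lipschitz. We call $H$ \emph{stable} if
\begin{equation}\label{stable}
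E(M)+E(-M)-2E(0)\ge-C\|M\|^2\qquad\text{for all Hermitian }M .
\end{equation}
It suffices to check this for small $M$ and, by concavity, along each element of a basis. Hasler, Hinrichs and Siebert \cite{HHS1} used a condition of this type, together with the pull-through formula, to construct ground states of the spin-boson model.

\begin{proposition}\label{generic}
(a) For every $G$, the Hamiltonian is stable for Lebesgue almost every $H_{\rm at}$.

(b) There is a universal $c_0>0$ such that $H$ is stable if the lowest eigenvalue of $H_{\rm at}$ is simple, with gap $m$, and $\int\|G\|^2\omega^{-1}dk\le c_0m$.
\end{proposition}

\begin{proof}
Part (a) is Alexandrov's theorem \cite{EG}: a concave function on a finite dimensional space has a second order Taylor expansion almost everywhere. Part (b) is proved in Appendix \ref{appB}.
\end{proof}

Let $H$ be stable and let $M\mapsto\av M$ be a supergradient of $E$ at $0$. From $E(-M)\le-\av M$ and \eqref{stable} we get $E(M)\ge\av M-C\|M\|^2$. Extend $\av\cdot$ complex linearly and put $\tM=M-\av M$. For Hermitian $M$ of norm one we then have $H\pm\sqrt z\,\tM\ge-Cz$. Hence, for every matrix $M$ and every $z>0$,
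\begin{equation}\label{form}
\|R_z^{1/2}\tM R_z^{1/2}\|\le Cz^{-1/2}\|M\| .
\end{equation}
This implies
\begin{equation}\label{cons}
P\tM P=0,\qquad \|R_z^{1/2}\tM P\|\le C\|M\|,\qquad \|R_z\tM w\|\le\frac{C\|M\|}z\|(H+z)^{1/2}w\| .
\end{equation}
In particular $\av M$ is the expectation of $M$ in any ground state.

Call $H$ \emph{centered} if $\av{G(k)}=0$ for almost every $k$. In general, put $c(k)=\av{G(k)}$ and substitute $a(k)-c(k)/\omega$ for $a(k)$ in \eqref{model}. The result is a Hamiltonian $H^c$ of the same form, with coupling $\tG$ and atomic part $H_{\rm at}+\int(|c|^2-\bar cG-cG^*)\omega^{-1}dk$. This is the usual passage to a coherent representation \cite{Arai}, and it commutes with rotations.

\begin{lemma}\label{center}
If $H$ is stable, then $H^c$ is stable and centered and has a ground state. If $H$ itself has a ground state, then $H$ and $H^c$ are conjugate by a unitary that acts only on the field.
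\end{lemma}

The proof is in Appendix \ref{appA}. The lemma allows us to assume in the proofs that $H$ is centered. It also shows that when a stable $H$ has no ground state in Fock space, our theorems still apply to $H^c$.

\subsection{Soft Photons}

The next lemma replaces the gap. It says that an excited state of low energy must contain a soft photon. For $\mu>0$ put $\omega_\mu=(\omega^2+\mu^2)^{1/2}$ and $\theta_\mu=(\omega_\mu-\omega)/\mu$. Then $0\le\theta_\mu\le1$, and $\theta_\mu(k)\to0$ as $\mu\to0$ for $k\ne0$.

\begin{lemma}\label{soft}
For every $H$ as in \eqref{model} and every $\mu>0$ there is $C_\mu$ such that
\[
\|w\|^2\le2\int\theta_\mu\|a(k)w\|^2dk+C_\mu\av{w,Hw}\qquad\text{for all }w\in D(H)\text{ with }Pw=0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $w_j\perp\ker H$ with $\av{w_j,Hw_j}\to0$ and $\int\theta_\mu\|a(k)w_j\|^2dk\le\frac12$. They tend weakly to zero, since $\av{Hx,w_j}\to0$ for $x\in D(H)$. Let $H_\mu\ge H$ be obtained by replacing $\omega$ with $\omega_\mu$ in $H_f$. By the HVZ theorem of Derezi\'nski and G\'erard \cite{DG1}, its essential spectrum is $[\inf\spec H_\mu+\mu,\infty)$. Hence $\liminf\av{w_j,H_\mu w_j}\ge\mu$. But $\av{w_j,H_\mu w_j}\le\av{w_j,Hw_j}+\mu/2$, a contradiction.
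\end{proof}

Define
\begin{equation}\label{I}
I(z)=1+\int\frac{\|G(k)\|^2}{\omega(z+\omega)}\,dk .
\end{equation}

\begin{lemma}\label{key}
Let $H$ be stable and centered, and let $v\in D(H)$ with $Pv=0$. Then, for $z>0$,
\[
\|R_zv\|^2\le CI(z)\av{R_zv,HR_zv}+C\int\|R_{z+\omega}a(k)v\|^2dk .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{soft} to $w=R_zv$ and use \eqref{pull}. By \eqref{cons},
\[
\|R_{z+\omega}G(k)w\|^2\le C\|G(k)\|^2\Big(\frac{\av{w,Hw}}{(z+\omega)^2}+\frac{\|w\|^2}\omega\Big).
\]
By dominated convergence $\int\theta_\mu\|G\|^2\omega^{-1}dk\to0$ as $\mu\to0$. For a small $\mu$, independent of $z$ and $v$, the term with $\|w\|^2$ can therefore be absorbed on the left.
\end{proof}

\subsection{The Upper Bound}

\begin{theorem}\label{upper}
Suppose that $H$ has a ground state, and let $V$ be a rotation.

(a) If $H$ is stable, then $\|(U_\tau(s)-U_A(s))P\|\le C\sqrt{I(1/\tau)}/\tau$.

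(b) If $\int\|G\|^2\omega^{-2}dk<\infty$ and the ground state is simple, then $\|(U_\tau(s)-U_A(s))P\|\le C/\tau$. Stability is not assumed here.
\end{theorem}

\noindent\emph{Remarks.} 1. Suppose $\|G(k)\|\le C\omega^{-1/2}$ near $0$. Then (a) gives $O(\sqrt{\log\tau}/\tau)$ for $d=3$, and (b) applies for $d>3$.

2. Since $zI(z)\to0$ as $z\to0$, the remark after Theorem \ref{abstract} applies in both cases. In particular the order in (b) is exact.

\begin{proof}
We may assume that $H$ is centered. In case (b) we take $\av M=\av{\Psi,M\Psi}$; the centering is then unitary because $c/\omega\in L^2$. By Theorem \ref{abstract} it suffices to bound
\[
\rho(z)=\sup_{\|M\|\le1}\|R_z\tM P\| .
\]
Let $\|M\|\le1$ and $u_z=R_z\tM\Psi$. By \eqref{pull},
\begin{equation}\label{au}
a(k)u_z=-R_{z+\omega}\big(\tM R_\omega G(k)+G(k)R_z\tM\big)\Psi,\qquad
\|a(k)u_z\|\le\|G(k)\|\frac{2\rho(\omega)+\rho(z)}{z+\omega}.
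\end{equation}

(a) Apply Lemma \ref{key} to $v=\tM\Psi$. By \eqref{cons}, $\av{u_z,Hu_z}\le C$. Since $H+z+\omega\le(1+z/\omega)(H+\omega)$, Eq.~\eqref{cons} also gives
\[
\|R_{z+\omega}\tM R_\omega G(k)\Psi\|^2\le\frac{C\|R_\omega^{1/2}G(k)\Psi\|^2}{\omega(z+\omega)}\le\frac{C\|G(k)\|^2}{\omega(z+\omega)} .
\]
Therefore
\begin{equation}\label{rho}
\rho(z)^2\le CI(z).
\end{equation}

(b) We have $\rho(\omega)\le(1+z/\omega)\rho(z)$, so $\|a(k)u_z\|\le3\|G(k)\|\rho(z)/\omega$. Also $\av{u_z,Hu_z}\le2\rho(z)$. Lemma \ref{soft} gives
\[
\rho(z)^2\le18\rho(z)^2\int\theta_\mu\|G\|^2\omega^{-2}dk+2C_\mu\rho(z).
\]
For small $\mu$ this yields $\rho(z)\le4C_\mu$.
\end{proof}

\section{The Exact Rate in Three Dimensions}

In this section and the next, $d=3$ and the coupling has the square root singularity of QED:
\begin{equation}\label{qed}
G(k)=\omega^{-1/2}g(k),\qquad g\text{ of class }C^2\text{ on }|k|\le\kappa\text{ for some }\kappa\in(0,1].
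\end{equation}
Put $G_0=g(0)$. For stable $H$, Eq.~\eqref{cons} shows that the \emph{static susceptibility}
\begin{equation}
\chi(M)=\lim_{z\downarrow0}P\big(\tM R_z\tG_0+\tG_0R_z\tM\big)P
\end{equation}
exists. It is linear in $M$, and it is a number if the ground state is simple. Fix a smooth real function $\zeta(\omega)$, supported in $[0,\kappa)$ and equal to $1$ near $0$, and put $\varphi=\omega^{-1/2}\zeta(\omega)$.

\begin{theorem}\label{main}
Let $H$ be stable and satisfy \eqref{qed}. Let $\Psi$ be a normalized ground state and $V$ a rotation. Then, in norm and uniformly in $s\in[0,1]$,
\begin{equation}\label{vector}
\psi(s)=\Psi+i\int_0^s\ad\big(e^{-i\tau\omega(s-r)}\varphi\big)\,\chi(A(r))\Psi\,dr+O(1/\tau).
\end{equation}
For each $s\in(0,1]$,
\begin{equation}\label{law}
\Delta_\tau(s)=\sqrt{4\pi\big(\|\chi(A(0))\Psi\|^2+\|\chi(A(s))\Psi\|^2\big)}\;\frac{\sqrt{\log\tau}}\tau+O(1/\tau).
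\end{equation}
\end{theorem}

\noindent\emph{Remarks.} 1. Only the endpoints contribute to the logarithm. The first term is radiation from the abrupt start. The second is the dressing of the rotating atom; compare \cite{KT}. If the rotation starts and ends at rest, the error is $O(1/\tau)$.

2. We have $\av{\Psi,\chi(G_0^*)\Psi}=\|H^{-1/2}\tG_0\Psi\|^2+\|H^{-1/2}\tG_0^*\Psi\|^2$. So the logarithm is present for some rotation, unless $\tG_0\Psi=\tG_0^*\Psi=0$.

3. The integral in \eqref{vector} is orthogonal to $\ker H$, as the proof will show. The logarithm thus measures a departure from the ground state space and cannot be removed by a phase.

\medskip
By Lemma \ref{center} we may assume that $H$ is centered. In \eqref{vector}, the centering changes $\ad(\eta)$ by the scalar $\av{c/\omega,\eta}$. This is $O(1/\tau)$, because $c/\omega\in L^2$ forces $c(k)=O(\omega^{1/2})$, and $|\eta|\le C|\varphi|/(\tau\omega)$ by \eqref{eta} below. Remark 3 refers to the centered model.

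Write $\ell(z)=1+|\log z|$. By \eqref{rho}, $\rho(z)^2\le CI(z)\le C\ell(z)$ for $z\le1$. Every matrix $\av{G,\eta}$ has zero mean. By \eqref{pull}, $Pa(k)P=0$, so $P\ad(\eta)P=0$.

We first show that the equation $H\xi=\tM\Psi$ can be solved up to an explicit one-photon term. That the static susceptibility governs the low energy response is familiar in physics from Shiba's relation \cite{Shiba,SW}.

\begin{lemma}\label{solve}
There is a vector $\xi(M)\in D(H)$, linear in $M$, such that
\[
H\xi(M)=\tM\Psi+\big(\ad(\varphi)+\av{G,\varphi/\omega}\big)\chi(M)\Psi .
\]
\end{lemma}

\begin{proof}
All matrices $M,M'$ below have norm at most one, and $u_z=R_z\tM\Psi$.

\emph{Step 1.} For $v\in D(H)$ and $0<z\le1$,
\begin{equation}\label{key2}
\|zR_zQv\|^2\le Cz\ell(z)\|v\|_1^2+C\int_{\omega\le\kappa}\frac{z^2}{(z+\omega)^2}\|a(k)v\|^2dk .
\end{equation}
To see this, apply Lemma \ref{key} to $Qv$ and use $HR_z^2\le1/z$. Since $\|a(k)Pv\|^2\le C\|G(k)\|^2\omega^{-1}\|v\|^2$, replacing $a(k)Qv$ by $a(k)v$ costs at most $CzI(z)\|v\|^2$. The region $\omega>\kappa$ contributes at most $Cz^2\|H_f^{1/2}v\|^2$.

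\emph{Step 2.} For $0<y\le\min(\epsilon,1)$,
\begin{equation}\label{second}
\|\epsilon R_\epsilon Q\tM'u_y\|\le C\epsilon^{1/4}\ell(y)^{1/2}.
\end{equation}
This is immediate for $\epsilon\ge1$. For $\epsilon<1$ put $p=\sqrt\epsilon$ and split $u_y=(p-y)R_pu_y+u_p$. By \eqref{cons}, the first piece contributes at most
\[
Cp\|(H+\epsilon)^{1/2}R_pu_y\|\le Cp^{1/2}\rho(y).
\]
For the second piece use \eqref{key2} with $z=\epsilon$ and $v=\tM'u_p$. Here $\|v\|_1^2\le C\ell(\epsilon)$, and \eqref{au} gives $\|a(k)v\|^2\le C(\ell(\omega)+\ell(\epsilon))/(\epsilon\omega)$ for $\omega\le\kappa$. The square of its contribution is therefore at most
\[
C\epsilon\ell(\epsilon)^2+C\epsilon\int_0^\kappa\frac{\omega(\ell(\omega)+\ell(\epsilon))}{(\epsilon+\omega)^2}\,d\omega\le C\epsilon\ell(\epsilon)^2 .
\]
This proves \eqref{second}.

\emph{Step 3.} Let $z\le1$, $\Psi'=\chi(M)\Psi$, $\varphi_z=\varphi/(z+\omega)$, and
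\[
\xi_z=u_z+\ad(\varphi_z)\Psi' .
\]
Then $P\xi_z=0$, and by \eqref{comm}
\begin{equation}\label{xi}
(H+z)\xi_z=\tM\Psi+\big(\ad(\varphi)+\av{G,\varphi_z}\big)\Psi' .
\end{equation}
The right side is bounded in $z$. Also $\|\varphi_z\|^2\le C\ell(z)$, and $\|N^{1/2}\Psi'\|\le C$ by \eqref{pull} and \eqref{cons}. Hence $\|\xi_z\|_1^2\le C\ell(z)$.

For $\omega\le\kappa$ consider
\[
a(k)\xi_z=\big(Pa(k)u_z+\varphi_z(k)\Psi'\big)+Qa(k)u_z+\ad(\varphi_z)a(k)\Psi' .
\]
We have $\|P\tM'(H^{-1}-R_y)\tM P\|\le\int_0^y\rho^2\le Cy\ell(y)$ for $y\le1$, and $g(k)=G_0+O(\omega)$. So by \eqref{au} the leading terms in the parenthesis cancel, and its norm is at most $C\omega^{-1/2}(z+\omega)^{-3/4}$. The second term is bounded by \eqref{au} and \eqref{second}, with $\epsilon=z+\omega$. The third is bounded by \eqref{abound}, using $\|\omega^{-1/2}\varphi_z\|^2\le C/z$ and $\|a(k)\Psi'\|_1^2\le C\ell(\omega)/\omega$. Altogether
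\[
\|a(k)\xi_z\|^2\le C\,\frac{\ell(z)+\ell(\omega)}\omega\Big(\frac1{(z+\omega)^{3/2}}+\frac1z\Big).
\]
Now \eqref{key2} gives $\|zR_z\xi_z\|^2\le Cz^{1/2}\ell(z)$. Differentiating \eqref{xi},
\[
\partial_z\xi_z=-R_z\xi_z-R_z\av{G,\varphi/(z+\omega)^2}\Psi',\qquad
\|\partial_z\xi_z\|\le Cz^{-3/4}\ell(z)^{1/2}+C\ell(z)^{3/2}.
\]
This is integrable at $z=0$, so $\xi_z$ has a limit $\xi(M)$. Since $H$ is closed, the lemma follows from \eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an orthonormal basis $\Psi_j$ of the finite dimensional space of vectors $\chi(M)\Psi$, and write $\chi(A(r))\Psi=\sum_jb_j(r)\Psi_j$. Put
\[
\eta_j(r)=i\varphi\int_0^re^{-i\tau\omega(r-r')}b_j(r')\,dr',\qquad \Phi=\Psi+\sum_j\ad(\eta_j)\Psi_j .
\]
Then $i\dot\eta_j=\tau\omega\eta_j-b_j\varphi$, and an integration by parts gives
\begin{equation}\label{eta}
\tau\eta_j(r)=\frac\varphi\omega\Big(b_j(r)-e^{-i\tau\omega r}b_j(0)-\int_0^re^{-i\tau\omega(r-r')}\dot b_j(r')\,dr'\Big).
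\end{equation}
In particular $|\eta_j|\le C|\varphi|/(\tau\omega)$ and $|\eta_j|+|\dot\eta_j|\le C|\varphi|$.

Since $\Phi(0)=\Psi$, Eq.~\eqref{vector} follows from \eqref{duh} once we show that $[\cD\Phi]\le C/\tau$. By \eqref{comm} and Lemma \ref{solve},
\begin{equation}\label{resid}
\cD\Phi=H\xi(A(r))+\sum_j\av{G,\tau\eta_j-b_j\varphi/\omega}\Psi_j+\sum_j\ad(\eta_j)B\Psi_j .
\end{equation}
The first term has seminorm $O(1/\tau)$ by \eqref{basic}.

For the second term let
\[
F(t)=\av{G,e^{-i\omega t}\varphi/\omega}=\int_0^\infty e^{-i\omega t}\zeta(\omega)\int_{S^2}g(\omega\hat k)^*\,d\hat k\,d\omega .
\]
Integrating by parts, $\|F(t)\|\le C(1+t)^{-1}$ and $\|\dot F(t)\|\le C(1+t)^{-2}$ for $t\ge0$. Put $X(t)=R_{1/(1+t)}F(t)\Psi_j$. Then
\[
F\Psi_j=HX+\frac X{1+t},\qquad \frac{\|X\|}{1+t}+\|\dot X\|\le\frac{C\log^{1/2}(2+t)}{(1+t)^2}.
\]
With $t=\tau(r-r')$, Eq.~\eqref{basic} shows that $r\mapsto1_{r\ge r'}F(\tau(r-r'))\Psi_j$ has seminorm at most $C/\tau$, uniformly in $r'$. By \eqref{eta}, the second term of \eqref{resid} is a superposition of these functions, with total weight $\sum_j(|b_j(0)|+\int|\dot b_j|)$.

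For the third term, let $\eta^y$ be the restriction of $\eta_j$ to the shell $y/2<\omega\le y$, for $y=1,\frac12,\frac14,\dots$. Then
\[
\|\eta^y\|\le C/\tau,\qquad \|\eta^y\|+\|\dot\eta^y\|\le Cy,\qquad \|\av{G,\eta^y}\|\le Cy/\tau .
\]
Put $x=R_yB\Psi_j$, so that $\|x\|_1+\|\dot x\|_1\le C\ell(y)^{1/2}$. By \eqref{comm},
\[
\ad(\eta^y)B\Psi_j=H\ad(\eta^y)x+\ad\big((y-\omega)\eta^y\big)x-\av{G,\eta^y}x .
\]
By \eqref{basic} and \eqref{abound}, each term has seminorm at most $Cy^{1/2}\ell(y)^{1/2}/\tau$. The sum over the shells is $O(1/\tau)$, and \eqref{vector} is proved.

It remains to compute the norm. The commutation relations give
\[
\|\Phi-\Psi\|^2=\sum_j\|\eta_j\|^2+\sum_{j,l}\av{a(\eta_l)\Psi_j,a(\eta_j)\Psi_l},
\]
and $\|a(\eta_l)\Psi_j\|\le\int|\eta_l|\,\|G\|\rho(\omega)\,dk\le C/\tau$. The region $\omega\le1/\tau$ contributes $O(1/\tau)$ to $\|\eta_j\|$. On $\omega>1/\tau$, so does the integral in \eqref{eta}, by Plancherel's theorem. The two remaining terms of \eqref{eta} have squared norm
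\[
4\pi\int_{1/\tau}^\infty\zeta^2\,|b_j(s)-e^{-i\tau\omega s}b_j(0)|^2\,\frac{d\omega}\omega
=4\pi\big(|b_j(0)|^2+|b_j(s)|^2\big)\log\tau+O(1),
\]
since the cross term is bounded for fixed $s>0$. Summing over $j$ gives \eqref{law}.
\end{proof}

\section{The Dicke and Spin-Boson Models}

We return to \eqref{dicke} and \eqref{sb}, where $G=\phi\sigma_+$ and $G=\phi\sigma_x$ respectively. We assume that $\phi\in L^2(\mathbb R^3)$, that $\omega^{1/2}\phi$ is $C^2$ near $0$, and that $\lambda>0$.

\subsection{The Dicke Model}

\begin{theorem}\label{thd}
Let $m\ge\Lambda$, $V(s)=e^{is\sigma_x}$ and $s\in(0,1]$. Then $\Psi=\binom10\otimes|0\rangle$ is the unique ground state of $H_D$, and
\[
\Delta_\tau(s)=\begin{cases}
\dfrac{\sqrt{8\pi}\,\lambda}{m-\Lambda}\,\dfrac{\sqrt{\log\tau}}\tau+O(1/\tau),& m>\Lambda,\\[2ex]
\dfrac{s+o(1)}{\sqrt{4\pi\lambda^2\log\tau}},& m=\Lambda .
\end{cases}
\]
\end{theorem}

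\noindent\emph{Remark.} The bound of \cite{AE1} therefore has the right order, and its hypothesis cannot be relaxed to $m\ge\Lambda$. In Theorem \ref{main}, stability cannot be replaced by simplicity of the ground state.

\begin{proof}
Completing the square,
\[
\av{w,Hw}=(m-\Lambda)\|\sigma_+w\|^2+\int\omega\,\|(a(k)+\phi\sigma_+/\omega)w\|^2dk .
\]
Since $H$ commutes with $N+\sigma_-\sigma_+$, its kernel is spanned by vectors with bounded photon number. Such a vector satisfies $a(k)w=-\phi\sigma_+w/\omega$, and $\phi/\omega\notin L^2$. Thus $\sigma_+w=0$ and $a(k)w=0$, so $w$ is a multiple of $\Psi$.

Put $e=\sigma_x\Psi$ and $\eta_z=\phi/(z+\omega)$. A direct computation with \eqref{comm} gives
\begin{equation}\label{resd}
R_ze=\frac{e-\ad(\eta_z)\Psi}{m-\Lambda+zI(z)} .
\end{equation}
If $m>\Lambda$, then $H+M\ge(m-\Lambda)\sigma_-\sigma_++M\ge M_{11}-C\|M\|^2$, so $H$ is stable. By \eqref{resd}, $|\chi(\sigma_x)|=\lambda/(m-\Lambda)$, and Theorem \ref{main} applies.

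Now let $m=\Lambda$. Put $y_z=zR_ze=(e-\ad(\eta_z)\Psi)/I(z)$. As $z\to0$,
\[
I(z)\sim\|\eta_z\|^2\sim4\pi\lambda^2\log(1/z).
\]
Let $\epsilon=(4\pi\lambda^2\log\tau)^{-1/2}$, $z_\pm=\tau^{-1}(\log\tau)^{\pm1}$ and $y_\pm=y_{z_\pm}$. Then $\|y_\pm\|\sim\epsilon$. Since $\|\eta_{z_+}-\eta_{z_-}\|^2=O(\log\log\tau)$, also $\|y_+-y_-\|=o(\epsilon)$. By \eqref{basic}, $e-y_+=Hy_+/z_+$ has seminorm $o(\epsilon)$. As $B\Psi=e$, Eq.~\eqref{duh} gives
\[
\psi(s)-\Psi=-i\int_0^s\cU(s,r)y_-\,dr+o(\epsilon).
\]
It remains to show that $\cU(s,r)y_-=y_-+o(\epsilon)$ uniformly. By \eqref{duh}, the difference is at most $[\tau Hy_-]+[\sigma_xy_-]$. The first term is at most $\tau z_-=o(\epsilon)$.

For the second, write $\eta=\eta_{z_-}$, so that $\sigma_xy_-=(\Psi-\ad(\eta)e)/I(z_-)$. Fix $\delta>0$ and let $x=R_\delta e$. By \eqref{comm},
\[
\ad(\eta)e=H\ad(\eta)x-\ad(\omega\eta)x-\av{G,\eta}x+\ad(\eta)y_\delta .
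\]
The vectors $x$ and $y_\delta$ contain at most one photon. Also $\|\omega\eta\|\le\|\phi\|$ and $\|\av{G,\eta}\|\le\Lambda$. Hence $[\ad(\eta)e]\le C_\delta+\sqrt2\,\|\eta\|\,\|y_\delta\|$, and
\[
\limsup_{\tau\to\infty}\,[\sigma_xy_-]/\epsilon\le\sqrt2\,\|y_\delta\| .
\]
The right side tends to zero with $\delta$.
\end{proof}

\subsection{The Spin-Boson Model}

The spin-boson model has a ground state at weak coupling \cite{HH}, and none beyond a finite critical coupling \cite{BHKP}.

\begin{theorem}\label{thsb}
Suppose that $H_{SB}$ has a ground state $\Psi$. Then it is stable, $m_*^{-1}:=\av{\sigma_x\Psi,H^{-1}\sigma_x\Psi}$ is finite, and $m-4\Lambda\le m_*\le m$. For every rotation and every $s\in(0,1]$, with $A_x=\frac12\operatorname{tr}\sigma_xA$,
\[
\Delta_\tau(s)=\frac{4\lambda}{m_*}\sqrt{\pi\big(A_x(0)^2+A_x(s)^2\big)}\;\frac{\sqrt{\log\tau}}\tau+O(1/\tau).
\]
\end{theorem}

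\noindent\emph{Remarks.} 1. The energy $m_*$ plays the role of the gap. It differs from the gap without photons by at most four times the Lamb shift of the Dicke model.

2. For $d>3$ the ground state exists at every coupling \cite{Ge} and is simple \cite{HH}. Theorem \ref{upper}(b) then gives the error $O(1/\tau)$.

\medskip
We use the following known facts. A ground state is simple, and it is not orthogonal to $\Omega=\binom10\otimes|0\rangle$ \cite{HH}. Let $X_t=\pm1$ be the stationary process that flips at rate $m/2$, and let $J(t)=\int|\phi|^2e^{-\omega|t|}dk$. The Feynman--Kac formula \cite{HHS2,BHKP} is
\begin{equation}\label{fk}
\av{\Omega,e^{-2T(H_{SB}+h\sigma_x)}\Omega}
=\mathbb E\exp\Big(\iint_{-T<a<b<T}J(b-a)X_aX_b\,da\,db-h\int_{-T}^TX_a\,da\Big).
\end{equation}
Its exponential growth rate gives $\inf\spec(H_{SB}+h\sigma_x)$ \cite{HHS2}, and an insertion of $\sigma_x$ at time $t$ corresponds to a factor $X_t$.

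Write $\av\cdot_T$ for the normalized expectation at $h=0$. It is a limit of discrete Ising ferromagnets \cite{Spohn,HHS3}, also for the modified nonnegative pair potentials used below. It therefore satisfies the inequalities of Griffiths, Lebowitz and Newman \cite{Gr,Le,Ne}: correlations are nonnegative and increase with the pair potential, and
\begin{gather}
0\le\av{X_aX_bX_cX_d}_T-\av{X_aX_b}_T\av{X_cX_d}_T\le\av{X_aX_c}_T\av{X_bX_d}_T+\av{X_aX_d}_T\av{X_bX_c}_T,\label{leb}\\
\av{e^Y}_T\le e^{\av{Y^2}_T/2}\qquad\text{for }Y=h\textstyle\int_{-T}^TX_a\,da.\label{new}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thsb}]
The symmetry $\sigma_z(-1)^N$ gives $\av{\Psi,\sigma_x\Psi}=0$. Since $e^{-TH}\Omega$ tends to a nonzero multiple of $\Psi$, the moments of $\av\cdot_T$ converge to the imaginary time correlations of $\sigma_x$ in $\Psi$. We denote the limits by $\av\cdot_\infty$. In particular, $\av{X_aX_{a+t}}_T$ increases to
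\[
S(t)=\av{\sigma_x\Psi,e^{-|t|H}\sigma_x\Psi}=\int e^{-|t|x}\,d\nu(x),
\]
where $\nu$ is a probability measure on $(0,\infty)$. Put $\bar J(t)=\int_{|t|}^\infty J$.

\emph{Step 1: $S\bar J$ is integrable.} Let $Y_\omega^\pm=\int_0^\infty e^{-\omega t}X_{\pm t}\,dt$. By \eqref{pull},
\[
a(k)\Psi=-\phi(k)R_\omega\sigma_x\Psi,\qquad
a(k')a(k)\Psi=\phi(k)\phi(k')R_{\omega+\omega'}\sigma_x(R_\omega+R_{\omega'})\sigma_x\Psi .
\]
Write the resolvents as Laplace transforms. The Schwarz inequality, time reflection and \eqref{leb} give
\begin{align*}
\|a(k')a(k)\Psi\|^2&=|\phi(k)\phi(k')|^2\av{Y_\omega^-Y_{\omega'}^-Y_\omega^+Y_{\omega'}^+}_\infty\\
&\le3\,|\phi(k)\phi(k')|^2\av{(Y_\omega^+)^2}_\infty\av{(Y_{\omega'}^+)^2}_\infty .
\end{align*}
Let $N_\delta$ count the photons with $\omega>\delta$, and set
\[
n_\delta=\av{\Psi,N_\delta\Psi}=\iint_{\omega>\delta}\frac{|\phi|^2\,dk\,d\nu(x)}{(\omega+x)^2},\qquad
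q_\delta=\int_{\omega>\delta}|\phi|^2\av{(Y_\omega^+)^2}_\infty dk=\iint_{\omega>\delta}\frac{|\phi|^2\,dk\,d\nu(x)}{\omega(\omega+x)} .
\]
We have $|\phi|^2\le C/\omega$ near $0$, and $\int_0^\infty x(\omega+x)^{-2}d\omega=1$. Hence $q_\delta\le n_\delta+C$, and so $\|N_\delta\Psi\|^2\le n_\delta+3(n_\delta+C)^2$.

Suppose that $n_\delta\to\infty$ as $\delta\to0$. By the Paley--Zygmund inequality, the probability that $N\ge n_\delta/2$ in the state $\Psi$ would be at least $\frac1{12}-o(1)$. This is impossible for a vector in Fock space. Therefore $\int_0^\infty S\bar J\,dt=\lim_{\delta\to0}q_\delta<\infty$.

\emph{Step 2: $S$ is integrable.} We use an inequality of the type introduced by Simon \cite{Simon}. Fix $0<t_0<t<T$, and multiply the pair potential between times $a<t_0<b$ by $\theta\in[0,1]$. At $\theta=0$ the variables $X_0X_{t_0}$ and $X_{t_0}X_t$ are independent. Bound the $\theta$ derivative of $\av{X_0X_t}_T$ by \eqref{leb}, bound each two-point function by $S$, and let $T\to\infty$. This gives
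\[
S(t)\le S(t_0)S(t-t_0)+\iint_{a<t_0<b}J(b-a)\big(S(a)S(t-b)+S(b)S(t-a)\big)\,da\,db .
\]
Integrate over $t\in[t_0,L]$. Since $S$ is even and decreasing in $|t|$,
\[
\int_0^LS\le t_0+2\big(S(t_0)+(S*\bar J)(t_0)\big)\int_0^LS .
\]
Now
\[
(S*\bar J)(t_0)=\int_{a<t_0/2}\big(S(a)\bar J(t_0-a)+\bar J(a)S(t_0-a)\big)\,da .
\]
The integrand is at most $2S(a)\bar J(a)$, and it tends to zero pointwise as $t_0\to\infty$. By Step 1 we can choose $t_0$ with $S(t_0)+(S*\bar J)(t_0)\le\frac14$. Hence $m_*^{-1}=\int_0^\infty S\le2t_0$.

\emph{Step 3: the time scale.} For a differentiable family $J_\beta$ of pair potentials, put $\gamma_T(\beta)=\sup_a\int_{-T}^T\av{X_aX_b}_T\,db$. This is a Lipschitz function of $\beta$, and \eqref{leb} gives
\begin{equation}\label{ode}
|\partial_\beta\gamma_T|\le\|\partial_\beta J_\beta\|_{L^1(\mathbb R)}\,\gamma_T^2
\end{equation}
almost everywhere. Take $J_\beta=\beta J$, for which the norm is $2\Lambda$. As $T\to\infty$ we have $\gamma_T(0)\to2/m$ and $\gamma_T(1)\to2/m_*$. Since $\gamma_T$ increases with $\beta$, we obtain $m-4\Lambda\le m_*\le m$.

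\emph{Step 4: stability.} We check \eqref{stable} along the three Pauli matrices. By \eqref{fk} and \eqref{new}, $E(h\sigma_x)\ge-h^2/m_*$. A rotation about the $x$ axis turns $-\frac m2\sigma_z+h\sigma_y$ into $-(m^2/4+h^2)^{1/2}\sigma_z$ and leaves the coupling fixed, so $|E(h\sigma_y)|\le h^2/m$.

Adding $h\sigma_z$ amounts to changing $m$. Let $e_0(m)$ be the ground state energy of \eqref{sb}. Rescaling time shows that $\beta e_0(m/\beta)=-\lim_Tp_T(\beta)$, where $2Tp_T(\beta)$ is the logarithm of the right side of \eqref{fk} with $h=0$ and pair potential $J_\beta(t)=\beta^2J(\beta t)$. Near $\beta=1$ we have $|\partial_\beta J_\beta(t)|+|\partial_\beta^2J_\beta(t)|\le CJ(t/2)$. By \eqref{ode} and $\gamma_T(1)\le2/m_*$, the functions $\gamma_T$ are uniformly bounded on a fixed neighborhood of $1$. There, \eqref{leb} gives
\[
|p_T''(\beta)|\le\|\partial_\beta^2J_\beta\|_{L^1}+\|\partial_\beta J_\beta\|_{L^1}^2\,\gamma_T(\beta)\le C .
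\]
So $e_0$ has a Lipschitz derivative near $m$, and $H$ is stable.

\emph{Step 5: the constant.} By definition $|\chi(\sigma_x)|=2\lambda/m_*$, and $\chi(\sigma_z)=0$ by symmetry. Since $H\sigma_x\Psi=-im\sigma_y\Psi$, the number $\av{\sigma_y\Psi,H^{-1}\sigma_x\Psi}$ is imaginary, so $\chi(\sigma_y)=0$. Theorem \ref{main} completes the proof.
\end{proof}

\appendix

\section{Centering and the Ground State}\label{appA}

We prove Lemma \ref{center}. The displacement by $c\,\omega^{-1}1_{\omega>\delta}$ is unitary and commutes with matrices. As $\delta\to0$, the displaced Hamiltonians converge to $H^c$ as forms, in norm relative to $H_f+1$. So $H^c$ has the same function $E$ as $H$, and is therefore stable and centered.

Suppose that $H$ has a ground state $\Psi$. We argue as in \cite{DG2}. By \eqref{pull} and \eqref{cons}, the function $k\mapsto(a(k)+c(k)/\omega)\Psi$ is square integrable. For $\eta=c\,\omega^{-1}1_{\omega>\delta}$ and $\Phi$ with bounded photon number, it follows that
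\[
\av{\ad(\eta)\Phi,\Psi}=-\|\eta\|^2\av{\Phi,\Psi}+O(\|\eta\|).
\]
The left side is $O(\|\eta\|)$. Choosing $\av{\Phi,\Psi}\ne0$, we see that $c/\omega\in L^2$, so the full displacement is unitary.

Finally, let $H$ be stable and centered. We construct a ground state by massive approximation; compare \cite{HHS1}. By the HVZ theorem, $H_\mu$ has a normalized ground state $\psi_\mu$, with energy $e(\mu)\ge0$. Trial vectors with bounded photon number show that $e(\mu)\to0$ as $\mu\to0$.

Put $K=H_\mu-e(\mu)$ and $y=e(\mu)+\omega_\mu$. Since $H+y\le2(K+y)$, Eq.~\eqref{form} gives $\|(K+y)^{-1/2}G(k)\psi_\mu\|\le C\|G(k)\|$. Also $\omega_\mu(K+\omega_\mu)^{-1}\le y^{1/2}(K+y)^{-1/2}$. The pull-through formula for $H_\mu$ then gives
\[
\|a(k)\psi_\mu\|^2\le C\|G(k)\|^2\,\frac{e(\mu)+\omega_\mu}{\omega_\mu^2}.
\]
We have $0\le e(\mu+\epsilon)-e(\mu)\le\epsilon\av{\psi_\mu,N\psi_\mu}$. So $e$ is locally Lipschitz, and almost everywhere
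\[
e'(\mu)\le C+Ce(\mu)\int\|G\|^2\omega_\mu^{-2}dk .
\]
Since $\int_0^\infty\omega_\mu^{-2}d\mu=\pi/(2\omega)$, Gronwall's inequality yields $e(\mu)\le C\mu$. Thus $\|a(k)\psi_\mu\|^2\le C\|G(k)\|^2/\omega$, and $\av{\psi_\mu,H\psi_\mu}\to0$. If $P=0$, Lemma \ref{soft} would give $1\le C\int\theta_{\mu'}\|G\|^2\omega^{-1}dk$ for every $\mu'>0$. This is false for small $\mu'$. \qed

\section{Stability at Weak Coupling}\label{appB}

We prove Proposition \ref{generic}(b) by a polymer expansion in time. Such expansions were used for spin-boson models in \cite{Ab,DK}.

Normalize $H_{\rm at}$ so that its gap is $1$ and its lowest eigenvalue is $0$, with unit eigenvector $v_0$ and projection $p$. Fix a small $\delta$, put $\beta=\log(1/\delta)$, and assume $\int\|G\|^2\omega^{-1}dk\le\delta/\beta$. Take $T$ a multiple of $\beta$ and divide $[0,T]$ into blocks of length $\beta$. For complex matrices with $\|M(t)\|\le\delta/\beta$ and $\|D\|\le\delta$, let $Z[M,D]$ be the expectation in $(1+D)v_0\otimes|0\rangle$ of the time ordered exponential of $-\int_0^T(H+M(t))\,dt$.

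By the Dyson series and Wick's theorem, $Z$ is an absolutely convergent integral over finite sets of photon lines. A line $(t<t',k)$ has weight $e^{-\omega(t'-t)}$. It inserts $G(k)$ at time $t$ and $G(k)^*$ at time $t'$ into the propagator of $H_{\rm at}+M(\cdot)$. We absorb $1+D$ and its adjoint into the first and last blocks. In a block without insertions the propagator is $p+O(\delta)$, and we expand this sum as well.

Call a block active if it carries an insertion or an $O(\delta)$ term. Connect two active blocks if they are adjacent or joined by a line. Since $p$ has rank one, the amplitude factorizes over the connected components. So
\[
Z=\sum_{\{X_1,\dots,X_l\}}w(X_1)\cdots w(X_l),
\]
where the sets of blocks $X_i$ are pairwise disjoint and not adjacent. The weight $w(X)$ is analytic in $M$ and depends only on the data in the blocks of $X$.

Let $J_{ij}$ be the integral of $\|G(k)\|^2e^{-\omega(t'-t)}$ over the lines that join blocks $i$ and $j$. Then $\sum_jJ_{ij}\le2\delta$. The nonempty sets of such lines have total weight at most $e^{J_{ij}}-1=:\delta q_{ij}$, and $\sum_jq_{ij}\le4$. Each joined pair supplies a factor $\delta$ to at most two blocks. Hence
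\[
|w(X)|\le(C\sqrt\delta)^{|X|}\sum_{\mathcal G}\prod_{ij\in\mathcal G}q_{ij},
\]
where $\mathcal G$ runs over the graphs on $X$, loops allowed, that become connected once adjacent blocks are joined.

Choose a spanning tree, with edge weights $q_{ij}+1_{|i-j|=1}$. The other edges contribute at most $e^{4|X|}$. By Cayley's formula, the trees on $r$ blocks that contain a given block have total weight at most $6^{r-1}r^{r-2}/(r-1)!$. Therefore
\[
\sum_{X\ni i,\ |X|=r}|w(X)|\le(C\sqrt\delta)^r,
\]
with a universal $C$. For small $\delta$, the sum of $|w(X')|e^{|X'|}$ over the sets $X'$ that meet or are adjacent to $X$ is then at most $|X|$. This is the condition of Koteck\'y and Preiss \cite{KP}. It implies that $Z\ne0$ and that $\log Z$ is a sum over clusters, in which the clusters containing a given block have total absolute weight at most $1$.

Thus $|\log Z|\le T/\beta$, and changing $D$ changes $\log Z$ by $O(1)$. By Cauchy's estimate, in the ball $\sup_t\|M(t)\|\le\delta/2\beta$ a change of $M$ by $\epsilon$ on one block changes $\log Z$ by at most $C_\delta\epsilon$.

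We must still identify the bottom of the spectrum. Let $M$ be constant and Hermitian, with $\|M\|\le\delta/4\beta$. The vectors $\Phi=(1+D)v_0\otimes e^{\ad(f)}|0\rangle$, with $D$ and $f$ small, form a total set. By Wick's theorem,
\[
\av{\Phi,e^{-T(H+M)}\Phi}=e^{\av{f,e^{-T\omega}f}}Z[M+M_f,D],\qquad
M_f(t)=\av{G,e^{-t\omega}f}+\av{G,e^{-(T-t)\omega}f}^* .
\]
Since $\av{G,e^{-t\omega}f}\to0$ as $t\to\infty$, the logarithm of this expectation is $\log|Z[M,0]|+o(T)$. The spectral measures of all these vectors therefore begin at the same point, and
\[
E(M)=-\lim_{T\to\infty}T^{-1}\log|Z[M,0]| .
\]
Cauchy's estimate bounds the second derivatives of $T^{-1}\log Z[M,0]$ uniformly in $T$. This proves \eqref{stable}, with $c_0=\delta/\beta$. \qed

\end{document}
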